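\documentclass{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{geometry}
\usepackage{tikz}

\def\R{\mathbb{R}}
\def\reeb#1{\mathcal{R}(#1)}
\def\Int{\operatorname{Int}}
\def\ind{\operatorname{ind}}
\def\degin{\deg_{in}}
\def\degout{\deg_{out}}
\def\corank{\operatorname{corank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:realization}}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\title{Star-shaped Reeb graphs and a short proof of~the~realization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Michalak's theorem that every graph with good orientation and with cycle rank at most the Reeb number of a closed manifold $M$ is homeomorphic to the Reeb graph of a Morse function on $M$. We cut $M$ into pieces, one for each vertex, and show that every connected cobordism with non-empty ends carries a Morse function whose Reeb graph is a star. The proof covers all dimensions $n\geq 2$ and the refinement for simple Morse functions.
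\end{abstract}

\section{Introduction}

Consider a smooth function $f$ with finitely many critical points on a closed manifold $M$. The connected components of its level sets are the points of a finite graph $\reeb{f}$, the Reeb graph of $f$ \cite{Reeb}, whose edges are directed by the growth of $f$. We are concerned with the following question.

\begin{problem}\label{problem}
Describe the oriented graphs that occur, up to homeomorphism, as Reeb graphs of Morse functions on a fixed closed manifold $M$.
\end{problem}

Two restrictions are immediate. The orientation has to be good (Definition \ref{def:good}), and the cycle rank $\beta_1$ cannot exceed the Reeb number $\reeb{M}$, the largest cycle rank of a Reeb graph on $M$. Michalak \cite[Theorem 6.4]{M2} proved that there are no others.

\begin{mainthm}[Michalak]
Let $\Gamma$ be a finite connected oriented graph and $M$ a closed connected manifold of dimension $n\geq 2$. The following are equivalent:
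\begin{itemize}
\item[(a)] $\Gamma$ is orientation-preserving homeomorphic to $\reeb{f}$ for some Morse function $f\colon M\to\R$;
\item[(b)] the orientation of $\Gamma$ is good and $\beta_1(\Gamma)\leq\reeb{M}$.
\end{itemize}
If (b) holds, all vertices of $\Gamma$ have degree at most $3$ and $M$ is not an orientable surface, then (a) holds with a simple Morse function.
\end{mainthm}

For $n\geq 3$ the proof in \cite{M2} first realizes one special graph of each cycle rank. It then reaches $\Gamma$ by means of a list of twelve combinatorial modifications and an induction, with several cases, on the number of vertices of degree $1$. Surfaces are treated separately in \cite{M1}. The extension by Marzantowicz and Michalak \cite{MM} to manifolds with boundary and prescribed level components builds on the same method.

Here we construct the function for $\Gamma$ directly, in two steps.
\begin{itemize}
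\item We cut $M$ along connected hypersurfaces, one for each edge of $\Gamma$, into connected pieces, one for each vertex (Proposition \ref{prop:decomposition}).
\item We show that \emph{every} connected cobordism with non-empty ends has a Morse function whose Reeb graph is a star (Proposition \ref{prop:star}).
\end{itemize}
Since the second step asks nothing of the topology of the pieces, the first needs only balls, collars and tubes. No case analysis of graphs is involved and the fundamental group is not used. Surfaces differ from higher dimensions only in the statement about simple functions.

Several ingredients have been used before. Building a function vertex by vertex is the usual method when the manifold may be chosen freely \cite{MS,M1}. For a fixed manifold the closest work is that of Saeki \cite{Saeki}, who also finds hypersurfaces corresponding to all the edges, so we claim no novelty for the statement of the first step. His functions, however, are constant on the pieces and hence are not Morse functions. Connected sums of hypersurfaces along arcs are used in \cite{MM}. Bringing critical points of indices $n-1$ and $1$ to a common level in order to create a vertex of high degree is Michalak's device (\cite[Lemma 4.1]{M1} and modification (10) in \cite{M2}), and the argument excluding cycles in Proposition \ref{prop:simple} is that of \cite[Proposition 3.2]{M2}. Our contribution is the observation that one further cut makes this device applicable to an arbitrary cobordism, and that the whole theorem follows. The proof assumes only the graph structure of $\reeb{f}$, the textbook Morse theory listed in Section \ref{sec:basic} and the classification of surfaces.

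Section \ref{sec:basic} fixes the terminology. Section \ref{sec:index} determines where a Reeb graph can branch. The two steps above occupy Sections \ref{sec:decomposition} and \ref{sec:star}, and they are combined in Section \ref{sec:realization}.

\section{Basic notions}\label{sec:basic}

Manifolds are smooth and compact, and $M$ is always closed, connected and of dimension $n\geq2$. Graphs are finite and connected, and may have multiple edges.

By a \textbf{triad} $(W,W_-,W_+)$ we mean a \emph{connected} $n$-manifold $W$ with a splitting $\partial W=W_-\sqcup W_+$ into two \emph{non-empty} unions of components. A \textbf{Morse function} on it is a smooth function $f\colon W\to[a,b]$ with $f^{-1}(a)=W_-$ and $f^{-1}(b)=W_+$ whose critical points are interior and non-degenerate. A Morse function is \textbf{simple} if distinct critical points have distinct values. As in \cite{GK}, it is \textbf{indefinite} if it has no critical points of index $0$ or $n$.

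Let $f$ be a Morse function on a triad, or a smooth function on $M$ with finitely many critical points. Its \textbf{Reeb graph} $\reeb{f}$ is the quotient space in which each component of each level set is collapsed to a point. It is a finite graph \cite{Reeb,Sharko,Saeki}. Its vertices are the boundary components, which have degree $1$, and the level components containing critical points, which we call \textbf{inner} vertices. The function induced by $f$ is strictly monotonic on each edge, and we direct the edges upwards. We write $\degin(v)$ and $\degout(v)$ for the numbers of edges entering and leaving $v$. The quotient map $q$ is closed and has connected fibres, so the preimage under $q$ of a connected set is connected.

\begin{definition}\label{def:good}
An orientation of a graph is \textbf{good} if there is a continuous real function on the graph that strictly increases along every edge and has local extrema only at vertices of degree $1$. The \textbf{Reeb number} $\reeb{M}$ is the largest value of the first Betti number $\beta_1(\reeb{f})$ as $f$ ranges over the smooth functions on $M$ with finitely many critical points.
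\end{definition}

Thus a graph with good orientation has no oriented cycles, and each of its vertices either has degree $1$ or has both an entering and a leaving edge.

We use the following facts about triads from Milnor's book \cite{Milnor}. They hold for all $n\geq 2$.
\begin{itemize}
\item[(F1)] Given a Morse function, $W$ is homotopy equivalent to $W_-$ with one $\lambda$-cell attached for each critical point of index $\lambda$ \cite[\S 3]{Milnor}.
\item[(F2)] Every triad has an indefinite Morse function $f\colon W\to[0,n]$ with $f(x)=\ind(x)$ at each critical point $x$ (\cite[Theorems 2.5 and 4.8]{Milnor} and the index $0$ part of \cite[Theorem 8.1]{Milnor}, applied from both ends).
\item[(F3)] A Morse function can be made simple by an arbitrarily small perturbation that preserves the critical points and their indices \cite[Lemma 2.8]{Milnor}.
\item[(F4)] Suppose that $f$ has two critical values, with all points on the lower level of index $\lambda$ and all points on the upper level of index $\lambda'\leq\lambda$. Then some Morse function, equal to $f$ near $\partial W$, has the same critical points and indices and only one critical value \cite[4.1, 4.2 and 4.4]{Milnor}.
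\end{itemize}

We also glue functions in the standard way, identifying an upper boundary component of one piece with a lower boundary component of another on which the function has the same value. With the collars given by gradient-like flows, the glued function is smooth and regular along the seam, and the diffeomorphism type of the union does not depend on the collars \cite[Theorem 1.4 and Lemma 3.7]{Milnor}. The seam is a whole component of a level set. Hence the Reeb graphs of the pieces are glued at the corresponding vertices of degree $1$.

\section{Indices and branching}\label{sec:index}

The first lemma is a version, for functions that need not be simple, of Reeb's relation between indices and degrees \cite[Th\'eor\`eme 3]{Reeb}.

\begin{lemma}\label{lem:degree}
Let $f$ be an indefinite Morse function on a triad and $v$ an inner vertex of $\reeb{f}$. Then $\degin(v)\geq 1$, with equality unless $v$ contains a critical point of index $1$. Likewise $\degout(v)\geq1$, with equality unless $v$ contains a critical point of index $n-1$.
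\end{lemma}

\begin{proof}
Let $c$ be the level of $v$ and let $U$ be the component of $f^{-1}([c-\varepsilon,c+\varepsilon])$ containing $q^{-1}(v)$. For small $\varepsilon>0$ the critical points in $U$ are those in $v$, and $U_-=U\cap f^{-1}(c-\varepsilon)$ has $\degin(v)$ components. Since $f$ has no interior local extrema, both ends of $U$ are non-empty. If $v$ contains no point of index $1$, then by (F1) the connected space $U$ arises, up to homotopy, from $U_-$ by attaching cells of dimension at least $2$. So $U_-$ is connected. For the outdegree replace $f$ by $-f$.
\end{proof}

\begin{definition}
For $k,l\geq1$ the \textbf{star} $S(k,l)$ is the oriented tree formed by $k$ edges entering and $l$ edges leaving one central vertex. Suppose that $W_-$ has $k$ components and $W_+$ has $l$. A Morse function on $(W,W_-,W_+)$ is a \textbf{star function} if its Reeb graph is orientation-preserving homeomorphic to $S(k,l)$.
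\end{definition}

The $k+l$ ends of the star are then exactly the boundary components.

\begin{corollary}\label{cor:basic}
Let $f$ be an indefinite Morse function on a triad.
\begin{itemize}
\item[(a)] If $f$ has at most one critical value, then it is a star function.
\item[(b)] Let $f$ be as in {\rm(F2)}. If $W_-$ is connected, then the part of $\reeb{f}$ below the level $n-1$ is a single increasing arc. If $W_+$ is connected, the same holds for the part above the level $1$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) The inner vertices lie on one level, so no edge joins two of them, and all other vertices have degree $1$. Being connected, $\reeb{f}$ is either a single edge or one inner vertex joined to each boundary component.

(b) By Lemma \ref{lem:degree} one can descend from any point of $\reeb{f}$ to the vertex $W_-$, and no vertex below the level $n-1$ has two leaving edges. The second claim is symmetric.
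\end{proof}

\section{Reeb number and decompositions of a manifold}\label{sec:decomposition}

A \textbf{band} in $M$ is an embedded copy of $N\times[0,1]$, where $N$ is a closed connected $(n-1)$-manifold. Bands are \textbf{independent} if they are disjoint and removing their interiors leaves $M$ connected.

\begin{lemma}\label{lem:bands}
If $0\leq r\leq\reeb{M}$, then $M$ contains $r$ independent bands.
\end{lemma}

\begin{proof}
Take a function $g$ with finitely many critical points and $\beta_1(\reeb{g})\geq r$. Choose $r$ edges outside a spanning tree of $\reeb{g}$ and a closed interval in the interior of each. The preimages of the intervals contain no critical points, so the gradient flow makes them bands. Removing the open intervals leaves a connected subset of $\reeb{g}$, and its preimage is connected.
\end{proof}

All further cuts come from the next lemma.

\begin{lemma}\label{lem:cut}
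Let $W$ be a connected $n$-manifold and let $\partial W=X\sqcup Y$, where $X$ and $Y$ are unions of components, possibly empty. Then a closed connected hypersurface $C\subset\Int W$ divides $W$ into connected manifolds $P$ and $Q$ with $\partial P=X\sqcup C$ and $\partial Q=C\sqcup Y$.
\end{lemma}

\begin{proof}
Consider connected $n$-dimensional submanifolds $P\subset W$ bounded by a closed connected hypersurface $C\subset\Int W$ and some of the components of $X$. A small ball is one. For any such $P$ the closure $Q$ of $W\setminus P$ is connected: each of its components meets $C$, because $W$ is connected, and $C$ is a connected subset of $Q$.

If a component $X_0$ of $X$ lies in $Q$, join it to $C$ by a properly embedded arc in $Q$. Add to $P$ a thin collar of $X_0$ and a thin tube around the arc, and round the corners. The new $P$ is connected, and $C$ is replaced by a connected sum of $C$ and a copy of $X_0$, which is connected since $n-1\geq1$. Repeat until $X\subset P$.
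\end{proof}

\begin{definition}
Let $\Gamma$ be an oriented graph. A \textbf{$\Gamma$-decomposition} of $M$ consists of disjoint bands $N_e\times[0,1]$, indexed by the edges of $\Gamma$, and a bijection $v\mapsto W_v$ from the vertices of $\Gamma$ to the components of the complement of their interiors, such that $N_e\times\{0\}\subset W_u$ and $N_e\times\{1\}\subset W_v$ whenever $e$ goes from $u$ to $v$.
\end{definition}

\begin{proposition}[cf. \cite{Saeki}]\label{prop:decomposition}
If $M$ contains $\beta_1(\Gamma)$ independent bands, then it has a $\Gamma$-decomposition.
\end{proposition}

\begin{proof}
Choose a spanning tree $T$ of $\Gamma$ and assign the given bands to the $\beta_1(\Gamma)$ edges outside $T$. Let $W$ be the connected manifold left after removing their interiors. Each component of $\partial W$ is an end of a band. Label it with the corresponding end vertex of the edge.

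Suppose that $T$ has more than one vertex. Take a leaf $v$ of $T$, joined in $T$ to a vertex $u$ by an edge $e$. Apply Lemma \ref{lem:cut} with $X$ the union of the boundary components labelled $v$. Thicken $C$ to a band and assign it to $e$, parametrized according to the direction of $e$. Let $W_v$ be what remains of $P$. Replace $W$ by what remains of $Q$, label its new boundary component $u$, and delete $v$ and $e$ from $T$.

The new $W$ is connected and its boundary components are labelled by vertices of the new $T$, so we may continue. When one vertex is left, we assign $W$ to it.
\end{proof}

\section{Star functions}\label{sec:star}

In the Reeb graph of a function from (F2), edges merge on the level $1$ and split on the level $n-1$. For $n\geq3$ this is the wrong order for (F4). One cut reverses the order and leaves no other critical points in between (see Figure \ref{fig:star}).

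\begin{proposition}\label{prop:star}
Every triad has a star function.
\end{proposition}

\begin{proof}
Write $W_-=A\sqcup A'$ and $W_+=B\sqcup B'$, where $A$ and $B$ are single components and $A'$, $B'$ may be empty. Lemma \ref{lem:cut} with $X=A\sqcup B'$ divides $W$ into two triads
\[
(P,\;A,\;B'\sqcup C)\qquad\text{and}\qquad(Q,\;A'\sqcup C,\;B).
\]
Take a function from (F2) on each of them and add $n$ to the one on $Q$, so that both equal $n$ on $C$. Attach the collars $A'\times[0,n]$ to $Q$ and $B'\times[n,2n]$ to $P$, along $A'\times\{n\}$ and $B'\times\{n\}$, and use the projection onto the interval on each. Collars do not change the diffeomorphism type, so gluing gives an indefinite Morse function $f\colon W\to[0,2n]$ on $(W,W_-,W_+)$.

By Corollary \ref{cor:basic}(b) for $P$, the part of $\reeb{f}$ over $[0,n-\frac32]$ consists of disjoint increasing arcs, one from $P$ and one from each component of $A'\times[0,n]$. Symmetrically, so does the part over $[n+\frac32,2n]$. Cutting off these pendant arcs leaves $\reeb{f}$ connected. Hence
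\[
Z=f^{-1}\left(\left[n-\tfrac32,\,n+\tfrac32\right]\right)
\]
is connected, and it is a triad. Its only critical points are those of index $n-1$ on the level $n-1$ and those of index $1$ on the level $n+1$. Since $1\leq n-1$, by (F4) we can change $f$ in the interior of $Z$ so that it has at most one critical value there. By Corollary \ref{cor:basic}(a) the Reeb graph on $Z$ is now a star, and the pendant arcs merely prolong its edges.
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[dashed] (-1.5,0.9) -- (8,0.9) node[right] {$n-\frac32$};
\draw[dashed] (-1.5,2.7) -- (8,2.7) node[right] {$n+\frac32$};

\draw (0,0) -- (0,1.2) -- (1.4,2.4) -- (1.4,3.6);
\draw (0,1.2) -- (-0.3,1.8) -- (-0.3,3.6);
\draw (0,1.2) -- (-0.9,1.8) -- (-0.9,3.6);
\draw (2.1,0) -- (2.1,1.8) -- (1.4,2.4);
\filldraw (0,0.3) circle (1.5pt) (0,0.6) circle (1.5pt) (0,1.2) circle (1.5pt);
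\filldraw (1.4,2.4) circle (1.5pt) (1.4,3) circle (1.5pt) (1.4,3.3) circle (1.5pt);
\draw (0.62,1.89) -- (0.78,1.71);
\node at (1,1.55) {$C$};
\node at (0,-0.3) {$A$};
\node at (2.1,-0.3) {$A'$};
\node at (-0.6,3.9) {$B'$};
\node at (1.4,3.9) {$B$};

\draw[->] (3.2,1.8) -- (4.6,1.8) node[midway,above] {(F4)};

\draw (5.9,0) -- (5.9,0.9) -- (6.5,1.8) -- (7.3,2.7) -- (7.3,3.6);
\draw (7.1,0) -- (7.1,0.9) -- (6.5,1.8) -- (5.6,2.7) -- (5.6,3.6);
\draw (6.5,1.8) -- (6.2,2.7) -- (6.2,3.6);
\filldraw (5.9,0.3) circle (1.5pt) (5.9,0.6) circle (1.5pt) (6.5,1.8) circle (1.5pt);
\filldraw (7.3,3) circle (1.5pt) (7.3,3.3) circle (1.5pt);
\node at (5.9,-0.3) {$A$};
\node at (7.1,-0.3) {$A'$};
\node at (5.9,3.9) {$B'$};
\node at (7.3,3.9) {$B$};
\end{tikzpicture}
\caption{The Reeb graph in the proof of Proposition \ref{prop:star}, before and after the change on $Z$. Critical points outside $Z$ give vertices of degree $2$.}\label{fig:star}
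\end{figure}

\begin{proposition}\label{prop:simple}
Suppose that $\partial W$ has at most three components and that $W$ is not an orientable surface of positive genus. Then the triad $(W,W_-,W_+)$ has a simple star function.
\end{proposition}

\begin{proof}
Let $n\geq3$. By (F2) and (F3) there is a simple indefinite Morse function $f$ whose points of index $1$ all lie below those of index $n-1$. In a cycle of $\reeb{f}$ the lowest vertex would have two leaving edges and the highest two entering edges. By Lemma \ref{lem:degree} a point of index $n-1$ would then lie below a point of index $1$. So $\reeb{f}$ is a tree. By the same lemma every inner vertex has both an entering and a leaving edge. Thus the only leaves are the two or three boundary components, and the direction does not reverse at vertices of degree $2$. A tree with at most three leaves has at most one vertex of degree greater than $2$, so $f$ is a star function.

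Let $n=2$. By symmetry we may assume that $W_+$ is connected. By the classification of surfaces $W$ is an annulus or a pair of pants with $m\geq0$ cross-caps added. Hence the triad is obtained from an annulus or a pair of pants by stacking $m$ projective planes with two holes on its single upper boundary circle. The annulus has a function without critical points. Each of the other layers has a Morse function whose only critical point is a saddle (for the projective plane, take a function with three critical points and remove discs around its extrema). These are star functions by Corollary \ref{cor:basic}(a), and stacking them gives a simple star function.
\end{proof}

\section{Realization theorem}\label{sec:realization}

\begin{theorem}[{Michalak \cite{M2}}]\label{thm:realization}
Let $\Gamma$ be a finite connected oriented graph and $M$ a closed connected manifold of dimension $n\geq 2$. The following are equivalent:
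\begin{itemize}
\item[(a)] $\Gamma$ is orientation-preserving homeomorphic to $\reeb{f}$ for some Morse function $f\colon M\to\R$;
\item[(b)] the orientation of $\Gamma$ is good and $\beta_1(\Gamma)\leq\reeb{M}$.
\end{itemize}
If (b) holds, all vertices of $\Gamma$ have degree at most $3$ and $M$ is not an orientable surface, then (a) holds with a simple Morse function.
\end{theorem}

\begin{proof}
Assume (a). Then $\beta_1(\Gamma)\leq\reeb{M}$ by definition. If the function induced on $\reeb{f}$ has a local extremum at $v$, then the connected set $q^{-1}(v)$ consists of local extrema of $f$. By the Morse lemma it is a single point and $\deg(v)=1$. Pulling the induced function back to $\Gamma$ shows that the orientation is good. From now on assume (b).

\textbf{Step 1: the pieces.} By Lemma \ref{lem:bands} and Proposition \ref{prop:decomposition}, $M$ has a $\Gamma$-decomposition. Declare a component of $\partial W_v$ to be lower or upper according as its edge enters or leaves $v$. Since the orientation is good, both kinds occur unless $\deg(v)=1$. In that case remove the interior of a ball $D_v\subset\Int W_v$ and let $\partial D_v$ be of the missing kind. In this way every vertex $v$ gives a triad $W'_v$.

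\textbf{Step 2: the function.} As $\Gamma$ has no oriented cycles, we can assign to its vertices distinct numbers $h(v)\in5\mathbb{Z}$ that increase along the edges. Define $f$ by gluing the following functions:
\begin{itemize}
\item on $W'_v$, a star function from Proposition \ref{prop:star}, rescaled to have range $[h(v)-1,h(v)+1]$;
\item on the band of an edge from $u$ to $v$, the projection onto $[0,1]$, rescaled to $[h(u)+1,h(v)-1]$;
\item on $D_v$, identified with the unit ball, the function $h(v)-2+\|x\|^2$ if the edge at $v$ leaves $v$, and $h(v)+2-\|x\|^2$ if it enters $v$.
\end{itemize}
This is a Morse function on $M$. If $\deg(v)\geq2$, then $W_v$ contributes to $\reeb{f}$ a star with one correctly directed leg for each edge at $v$. If $\deg(v)=1$, it contributes a correctly directed arc. The band of an edge $e$ contributes an increasing arc joining the two ends that correspond to $e$. Hence $\reeb{f}$ is orientation-preserving homeomorphic to $\Gamma$, which proves (a).

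\textbf{Step 3: simple functions.} Suppose that all degrees are at most $3$, so that each $W'_v$ has at most three boundary components. The intervals $[h(v)-2,h(v)+2]$ are disjoint, so $f$ is simple once all the star functions are. For $n\geq3$ Proposition \ref{prop:simple} provides such functions.

If $M$ is a non-orientable surface, we first replace every orientable piece $W_v$ of genus $g>0$ by a sphere with $2g$ cross-caps and the same boundary circles. The resulting closed connected surface is still non-orientable and has the same Euler characteristic, so it is diffeomorphic to $M$. We thus have a $\Gamma$-decomposition of $M$ for which Proposition \ref{prop:simple} applies to every $W'_v$.
\end{proof}

The inequality in (b) served only to supply independent bands. This also recovers the formula for the Reeb number, due to Gelbukh \cite{Gelbukh} for orientable manifolds and proved in general in \cite{M2}. Here the corank of a group is the largest rank of its free quotients.

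\begin{corollary}
$\reeb{M}=\corank(\pi_1(M))$.
\end{corollary}

\begin{proof}
By Cornea's theorem (\cite[Theorem 1]{Cornea}, see also \cite{MM}), $r=\corank(\pi_1(M))$ is the largest number of independent bands in $M$. Lemma \ref{lem:bands} gives $\reeb{M}\leq r$. For the converse apply Proposition \ref{prop:decomposition} and Steps 1 and 2 to an oriented path of length three whose middle edge is replaced by $r+1$ parallel edges.
\end{proof}

\section{Further directions}

Like the original proof, ours answers Problem \ref{problem} without controlling the vertices of degree $2$. For Morse functions their number is constrained by the manifold, see \cite[Theorem 5.6]{M1} and \cite{M3}. In Proposition \ref{prop:star} all critical points away from the centre of the star lie on two legs, one entering and one leaving, which may be chosen freely. It would be interesting to know which $\Gamma$-decompositions of $M$ need the fewest such points, since this bears on realization up to isomorphism of graphs.

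\end{document}
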